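\documentclass[11pt, a4paper]{article}

\usepackage{a4wide,url}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observ}[lemma]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\pagestyle{plain}

\title{Finding Two Centers for Disks by Pruning Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Ahn et al.\ that two smallest
  congruent disks whose union meets each of $n$ given disks in the plane can
  be found in near-quadratic time. The algorithm is deterministic, takes
  $O(n^2\log^2 n)$ time, and uses only sorting, binary search and one-center
  computations. A variant takes $O(n^2\log n)$ time, and both bounds carry over
  to the restricted covering problem.
\end{abstract}

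\section{Introduction}

The planar \emph{two-center problem} asks for two congruent disks of minimum
radius that together contain $n$ given points. Trying every partition of the
points by a line solves it in cubic time~\cite{drezner}. Jaromczyk and
Kowaluk~\cite{jk} reduced this to $O(n^2\log n)$, Sharir~\cite{sharir} gave the
first near-linear algorithm, and Cho et al.~\cite{cowx} reached the optimal
bound $O(n\log n)$.

Ahn, Kim, Knauer, Schlipf, Shin and Vigneron~\cite{ahn} replaced the points by a
set $\D$ of $n$ disks of arbitrary radii. Their \emph{intersection problem} asks
for two smallest congruent disks whose union meets every disk of $\D$. Their
main theorem~\cite[Theorem~4]{ahn} solves it in $O(n^2\log^3 n)$ expected time
and in $O(n^2\log^4 n\log\log n)$ deterministic time. The proof tests a given
radius by touring an arrangement of circles, storing intersections of disks in
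a segment tree, and applying convex programming at each leaf. The optimal radius
is then located either by sampling and sweeping a three-dimensional arrangement,
or by parametric search over a parallel algorithm. Kang, Choi and
Ahn~\cite{kca} later improved both bounds; theirs are the best earlier bounds
that we know of.

\paragraph{Our results.}
We obtain both bounds of~\cite{ahn} from one deterministic algorithm that runs
in $O(n^2\log^2 n)$ time (Theorem~\ref{th:main}). It needs no decision
procedure, no parametric search, no data structure beyond sorted lists, and no
general position assumption. The only geometric algorithm it calls is the
one-center routine that the cubic method already needs.

The idea is as follows. The cost of a partition of $\D$ is determined by at most
three disks of one part, so every better partition must split this triple. For
any family of triples, the slopes of the lines that split all of them form at
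most $4n+1$ intervals (Lemma~\ref{lem:intervals}). Hence the triples that rule
out $O(n)$ evenly spaced candidate slopes also rule out half of all the
candidates.

Three ingredients are taken from~\cite{ahn} and proved again here: the
restriction to partitions by a line, the binary search for a fixed slope (used
there for approximation), and the change of radii that relates covering to
intersecting. Small determining subsets are standard in LP-type
problems~\cite{sw}, prune-and-search is familiar from~\cite{megiddo83}, and
describing transversal lines by two envelopes goes back at least
to~\cite{stabbing}. What we add is Lemma~\ref{lem:intervals} and its use for
pruning.

Section~\ref{sec:faster}, which the main proof does not need, saves another
logarithmic factor. The table compares the running times. They also hold for the
restricted covering problem (Section~\ref{sec:covering}). We do not treat the
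general covering problem or the approximation algorithms of~\cite{ahn}.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l l|}
\hline
& Deterministic time & Expected time\\ \hline
Ahn et al.~\cite{ahn} & $O(n^2\log^4 n\log\log n)$ & $O(n^2\log^3 n)$\\
Kang et al.~\cite{kca} & $O(n^2\log^3 n/\log\log n)$ & $O(n^2\log^2 n/\log\log n)$\\ \hline
Theorem~\ref{th:main} & $O(n^2\log^2 n)$ & --\\
Theorem~\ref{th:faster} & $O(n^2\log n)$ & --\\ \hline
\end{tabular}
\end{center}

\paragraph{Notation.}
Disks are closed and may have radius zero. A disk $D$ has center $c(D)$ and
radius $r(D)$, and $r_{\max}$ is the largest radius in $\D$. We work in the
usual real RAM model. For $S\subseteq\D$ let
\[
  \rho(S)=\min_{p\in\R^2}\ \max_{D\in S}\ \bigl(|p-c(D)|-r(D)\bigr),
  \qquad \rho(\emptyset)=-\infty .
\]
A minimizing point $p$ is a \emph{one-center} of $S$. Some disk of radius
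$\delta\ge0$ meets all disks of $S$ if and only if $\rho(S)\le\delta$. Clearly
$\rho$ is monotone under inclusion.

\section{The Intersection Problem}\label{sec:intersection}

The \emph{cost} of a partition $(L,U)$ of $\D$ into two possibly empty parts is
$\max\{\rho(L),\rho(U)\}$. If $\delta^*$ is the minimum cost, then the optimal
radius is $\max\{0,\delta^*\}$, and the one-centers of the parts of an optimal
partition serve as centers. (An empty part is given the one-center of the other
part.) So it suffices to find an optimal partition.

For a disk $D$ with center $(x,y)$ let $h_D(t)=y-tx$, the intercept of the line
of slope $t$ through $c(D)$. The \emph{cut} $(t,z)$, of \emph{slope} $t$, is the
partition with $L=\{D: h_D(t)\le z\}$ and $U=\D\setminus L$. The slopes of the
non-vertical lines through two distinct centers divide $\R$ into $O(n^2)$ open
intervals. Let $\Sigma$ be a sorted list with one slope from each of them. It
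can be computed in $O(n^2\log n)$ time.

\begin{observ}\label{obs:cut}
  Some cut with slope in $\Sigma$ is an optimal partition.
\end{observ}
\begin{proof}
  Let $p,q$ be the one-centers of an optimal partition. Reassign each disk $D$
  to whichever of $p,q$ is nearer to $c(D)$, with ties going to $p$. This does
  not increase the cost. If $p=q$, we get the trivial partition, which is a cut
  of every slope. Otherwise, shift the bisector of $pq$ slightly towards $q$, and
  then tilt it slightly so that its slope lies in one of the open intervals. The
  new line induces our partition. The order of the values $h_D(t)$ is constant
  on that interval, so the partition is also a cut with slope in $\Sigma$.
\end{proof}

\subsection{Probing a Slope}

A \emph{basis} of a nonempty set $S\subseteq\D$ is a subset $T\subseteq S$ of at
most three disks with $\rho(T)=\rho(S)$. We use the theorem of
Megiddo~\cite{megiddo89} that the smallest disk containing $n$ given disks can be
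found in $O(n)$ deterministic time. The following consequence is standard.

\begin{lemma}\label{lem:onecenter}
  For nonempty $S\subseteq\D$, we can compute $\rho(S)$, a one-center and a
  basis in $O(n)$ time.
\end{lemma}
\begin{proof}
  Give each $D\in S$ the radius $r_{\max}-r(D)$. The smallest disk containing
  these new disks has radius $\rho(S)+r_{\max}$, and its center $p$ is a
  one-center of $S$.

  Let $Z$ be the set of centers of the disks $D\in S$ with
  $|p-c(D)|-r(D)=\rho(S)$. Then $p$ lies in the convex hull of $Z$, since
  otherwise a small step towards the hull would improve $p$. One scan finds at
  most three points of $Z$ whose hull contains $p$: if $p\notin Z$, take any
  $c\in Z$ and, in each closed half-plane bounded by the line $pc$, a point
  $c'\in Z$ maximizing the angle $cpc'$. For every $p'\in\R^2$, some chosen
  point $a$ satisfies $(a-p)\cdot(p'-p)\le0$, and so $|p'-a|\ge|p-a|$. Hence the
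  corresponding disks form a basis.
\end{proof}

A \emph{certificate} of a partition is a basis of a part whose $\rho$-value
equals the cost. A partition \emph{splits} a set $T\subseteq\D$ if both of its
parts contain a disk of $T$. Monotonicity of $\rho$ gives the following.

\begin{observ}\label{obs:certificate}
  If $T$ is a certificate of a partition $P$, then every partition that does not
  split $T$ costs at least as much as $P$.
\end{observ}

We call the next procedure \emph{probing} the slope $t$.

\begin{lemma}\label{lem:probe}
  Given $t$, we can find in $O(n\log n)$ time two partitions, with their costs
  and certificates $A$ and $B$, such that no cut of slope $t$ splits both $A$
  and $B$.
\end{lemma}
\begin{proof}
  Sort the disks by $h_D(t)$, breaking ties arbitrarily. Let $L_j$ consist of the
  first $j$ disks and $U_j$ of the others. Every cut of slope $t$ is one of the
  partitions $(L_j,U_j)$, $0\le j\le n$. Since $\rho(L_0)<\rho(U_0)$ and
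  $\rho(L_n)\ge\rho(U_n)$, a binary search with $O(\log n)$ calls to
  Lemma~\ref{lem:onecenter} finds an index $k$ with
  \[
    \rho(L_{k-1})<\rho(U_{k-1})\qquad\text{and}\qquad \rho(L_k)\ge\rho(U_k).
  \]
  Return $(L_k,U_k)$ with a basis $A$ of $L_k$, and $(L_{k-1},U_{k-1})$ with a
  basis $B$ of $U_{k-1}$. If $j\ge k$ then $A\subseteq L_j$, and if $j<k$ then
  $B\subseteq U_j$.
\end{proof}

\subsection{Splitting Many Triples}

Let $\T$ be a nonempty family of subsets of $\D$, each of size one, two or
three. A slope is \emph{live} for $\T$ if some cut of that slope splits every
member of $\T$. Define
\[
  f(t)=\min_{T\in\T}\ \max_{D\in T}\ h_D(t),\qquad
  g(t)=\max_{T\in\T}\ \min_{D\in T}\ h_D(t).
\]
The cut $(t,z)$ splits every member of $\T$ exactly when $g(t)\le z<f(t)$.
Thus $t$ is live if and only if $f(t)-g(t)>0$.

A \emph{convex corner} of a continuous piecewise linear function is a value of
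$t$ at which its left derivative is smaller than its right derivative. For two
such functions $\varphi$ and $\psi$ we have:
\begin{itemize}
\item[$(*)$] If $\varphi\le\psi$ near a convex corner $t$ of $\varphi$, and
  $\varphi(t)=\psi(t)$, then $t$ is a convex corner of $\psi$.
\end{itemize}
Indeed, $\psi'_-(t)\le\varphi'_-(t)<\varphi'_+(t)\le\psi'_+(t)$.

\begin{lemma}\label{lem:intervals}
  Each of $f$ and $-g$ has at most $2n$ convex corners, and the live slopes form
  a union of at most $4n+1$ intervals.
\end{lemma}
\begin{proof}
  Let $t$ be a convex corner of $f$, and let $T$ attain the minimum in $f(t)$.
  By $(*)$, $t$ is a convex corner of $\psi=\max_{D\in T}h_D$. As $\psi$ has at
  most three linear pieces, one of the two pieces that meet at $t$ is unbounded.
  So there is a disk $D$ with $f(t)=h_D(t)$ such that $f\le h_D$ on all of
  $[t,\infty)$ or on all of $(-\infty,t]$. Charge $t$ to $(D,\text{right})$ or
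  $(D,\text{left})$ accordingly.

  Suppose that two corners $t<t'$ are charged to $(D,\text{right})$. Then
  $f\le h_D$ near $t'$, with equality at $t'$. By $(*)$ the linear function
  $h_D$ has a corner, which is absurd. The same holds for $(D,\text{left})$ by
  symmetry. So $f$ has at most $2n$ convex corners. Replacing each $h_D$ by
  $-h_D$ gives the bound for $-g$.

  These corners divide $\R$ into at most $4n+1$ closed intervals. On each of
  them $f-g$ is concave, so the set where it is positive is an interval or
  empty.
\end{proof}

\subsection{Optimization Algorithm}

Starting with the list $\Sigma$, we repeat the following round until no slope is
left. Here $m$ is the current length of the list.
\begin{enumerate}
\item Let $s=\lceil m/(10n)\rceil$, and probe every $s$-th slope of the list.
  Let $\T$ be the family of certificates returned by these probes.
\item Delete from the list every slope that is not live for $\T$.
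\end{enumerate}
The output is the cheapest partition returned by any probe.

\paragraph{Number of rounds.}
By Lemma~\ref{lem:probe}, no probed slope is live. Any $s$ consecutive entries
of the list include a probed one, so an interval of live slopes contains at most
$s-1$ entries. By Lemma~\ref{lem:intervals}, at most
\[
  (4n+1)(s-1)<5n\cdot\frac{m}{10n}=\frac m2
\]
entries survive. The list is therefore empty after $O(\log n)$ rounds.

\paragraph{Correctness.}
Take an optimal cut with slope in $\Sigma$ (Observation~\ref{obs:cut}). Its slope
is deleted in some round, so it fails to split the certificate of some partition
$P$ returned by a probe. By Observation~\ref{obs:certificate}, $P$ is optimal as
well.

\paragraph{Time per round.}
Step~1 makes at most $10n$ probes and takes $O(n^2\log n)$ time. For Step~2,
note that $f(t)\le g(t)$ if and only if there are $A,B\in\T$, possibly equal,
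with
\[
  h_D(t)\le h_E(t)\qquad\text{for all } D\in A,\ E\in B.
\]
For each of the $O(n^2)$ pairs $(A,B)$, these at most nine linear inequalities
define a possibly empty interval of slopes. We sort the endpoints of these
intervals and delete the entries they cover in one scan of the list. This also
takes $O(n^2\log n)$ time.

We have proved the following theorem, which implies both bounds
of~\cite[Theorem~4]{ahn}.

\begin{theorem}\label{th:main}
  For any set $\D$ of $n$ disks in the plane, two smallest congruent disks whose
  union meets every disk of $\D$ can be computed in $O(n^2\log^2 n)$
  deterministic time.
\end{theorem}

The same algorithm decides whether two points can pierce $\D$, since this is the
case exactly when $\delta^*\le0$.

\subsection{Saving a Logarithmic Factor}\label{sec:faster}

The binary search can be avoided by pruning cuts instead of slopes. This uses
two more published algorithms. First, a \emph{centerpoint} of a finite planar
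set is a point such that every closed half-plane containing it contains at least
a third of the set; one can be found in linear time~\cite{jm}. Second, the lower
envelope of $k$ segments can be computed in $O(k\log k)$ time~\cite{hershberger}.

Choose a point $(t,z)$ in each open two-dimensional face of the arrangement of
the lines $z=h_D(t)$. These $O(n^2)$ points represent all cuts. We compute them
and sort them by $t$ in $O(n^2\log n)$ time. While the list has $m\ge8n$ points,
we perform the following round.
\begin{enumerate}
\item Divide the list into $8n$ consecutive groups, each of size at least
  $\lfloor m/(8n)\rfloor\ge m/(16n)$. For each group compute a centerpoint
  $(t,z)$, and compute the cost and a certificate of the cut $(t,z)$. Let $\T$
  be the family of these certificates.
\item Delete all points outside $K=\{(t,z): g(t)\le z<f(t)\}$.
\end{enumerate}
Finally we compute the costs of the fewer than $8n$ remaining cuts, and output
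the cheapest cut evaluated at any stage. It is optimal by
Observation~\ref{obs:certificate}, as before.

Step~1 takes $O(n^2)$ time. So does Step~2: over the range of slopes in the
list, $f$ and $-g$ are lower envelopes of $O(n)$ segments, which we compute and
scan together with the list.

The slope ranges of the groups have disjoint interiors. By
Lemma~\ref{lem:intervals}, at least $4n$ of these interiors contain no convex
corner of $f$ or $-g$. The part of $K$ over such a range is convex. It does not
contain the centerpoint of the group, because a cut does not split its own
certificate. So the centerpoint lies outside the convex hull of the survivors of
the group, and some closed half-plane contains it and none of them. Hence at
least a third of the group is deleted. In total a round deletes at least
$4n\cdot m/(48n)=m/12$ points, so there are $O(\log n)$ rounds.

\begin{theorem}\label{th:faster}
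  The intersection problem for $n$ disks can be solved in $O(n^2\log n)$
  deterministic time.
\end{theorem}

\section{The Restricted Covering Problem}\label{sec:covering}

In the \emph{restricted covering problem}, each disk of $\D$ must be contained
in one of two congruent disks, whose radius $R$ is to be minimized. We apply the
reduction of Ahn et al.~\cite{ahn}. Necessarily $R\ge r_{\max}$. Let $D'$ be the
disk with center $c(D)$ and radius $r_{\max}-r(D)$. The disk with center $p$ and
radius $R$ contains $D$ if and only if $|p-c(D)|+r(D)\le R$, that is, if and only
if the disk with center $p$ and radius $R-r_{\max}$ meets $D'$. So we solve the
intersection problem for the disks $D'$ and add $r_{\max}$ to the radius.

\begin{theorem}
  The restricted covering problem for $n$ disks can be solved deterministically
  in $O(n^2\log^2 n)$ time by the algorithm of Theorem~\ref{th:main}, and in
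  $O(n^2\log n)$ time by that of Theorem~\ref{th:faster}.
\end{theorem}

\end{document}
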